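\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bs}{\mathbb S}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title[Homeomorphisms of Euclidean space are commutators: a short proof]
{A short proof that orientation-preserving homeomorphisms of Euclidean space are commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhat and Vlamis that the identity components of the homeomorphism groups of Euclidean spaces and of annuli consist of commutators.
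After one application of the stable homeomorphism theorem, both entries of the commutator are given by formulas, and the same formulas serve for both families of spaces.
The method also yields the smooth version of the theorem in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The study of groups that consist entirely of commutators goes back to a 1951 paper of Ore \cite{Ore}.
Among homeomorphism groups, Anderson \cite{Anderson} found that two commutators suffice to write any orientation-preserving homeomorphism of \( \bs^2 \) or \( \bs^3 \), and Tsuboi \cite{Tsuboi} later showed that one suffices, for spheres of every dimension.
Bhat--Vlamis \cite{BV} then obtained the corresponding result for Euclidean spaces and annuli, and the purpose of this note is to give a simpler proof of their theorem.
We write \( \Homeo_0(M) \) for the identity component of \( \Homeo(M) \) in the compact-open topology, and we set \( [a,b] = aba^{-1}b^{-1} \), where juxtaposition denotes composition.

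\begin{MainThm}[Bhat--Vlamis]
\label{thm:main}
Let \( n \in \bn \), and let \( G \) be \( \Homeo_0(\br^n) \) or \( \Homeo_0(\bs^n \times \br) \).
Then every element of \( G \) has the form \( [a,b] \) with \( a, b \in G \).
\end{MainThm}

The proof applies directly to any homeomorphism that preserves the orientation and, in the case of annuli, each end.
It therefore also recovers the fact that these homeomorphisms make up \( G \).

We keep the strategy of Tsuboi and Bhat--Vlamis: given \( f \), find \( g \) contracting so strongly that \( g \) and \( gf \) are conjugate.
(Le Roux and Mann use the same idea for germs in the appendix to \cite{Mann}.)
In \cite{BV}, the conjugacy comes from a classification of topologically loxodromic homeomorphisms.
To apply it, \( g \) is adjusted along an infinite family of locally flat spheres by means of the annulus theorem, and for \( \br^n \) a second, recursive construction is needed to create a fixed point of \( gf \).

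We replace these steps with an observation: two contractions of \( \br^n \) are conjugate for a formal reason if they \emph{agree} near their fixed point or near infinity.
The maps \( g \) and \( gf \) need not agree anywhere, so we place a third map between them.
Take a compactly supported \( u \) that equals \( f \) near the origin.
Then
\[
g = gu \ \text{ near infinity} \qquad\text{and}\qquad gu = gf \ \text{ near the origin},
\]
and all that is required of \( g \) is that these three maps be contractions.
A radial map composed with a translation achieves this.
The annulus is the special case \( f(0) = 0 \).

The only deep input is the stable homeomorphism theorem, which is used once, to find \( u \).
It is equivalent to the annulus theorem and so underlies \cite{BV} as well.
We do not otherwise need the annulus theorem, the Sch\"onflies theorem, or any notion of local flatness.

\subsection*{A remark on diffeomorphisms}
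Let \( \Diff_0(M) \) be the identity component of the diffeomorphism group of \( M \) in the compact-open \( C^\infty \)-topology.
Bhat--Vlamis asked whether Theorem~\ref{thm:main} holds for diffeomorphisms.
They proved that it does for \( \bs^{n-1} \times \br \) when \( n \neq 4,5 \) and the group \( \Theta_n \) of homotopy \( n \)-spheres is trivial, and they left open the case of \( \br^n \) with \( n > 1 \).
Our conjugacies are locally finite compositions of the given maps and their inverses, and this makes it possible to remove the restrictions.

\begin{MainThm}
\label{thm:smooth}
Let \( G \) be \( \Diff_0(\br^n) \) with \( n \in \bn \), or \( \Diff_0(M \times \br) \) with \( M \) a closed smooth manifold.
Then every element of \( G \) has the form \( [a,b] \) with \( a, b \in G \).
\end{MainThm}

This is proved at the end of Section~\ref{sec:proofs} and plays no part in the proof of Theorem~\ref{thm:main}.

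\section{Preliminaries}
\label{sec:prelim}

The following theorem is due to Kirby for \( n \geq 5 \) and to Quinn for \( n = 4 \); for the earlier cases \( n \leq 3 \), see \cite{BG}.

\begin{Thm}[Stable Homeomorphism Theorem {\cite{Kirby,Quinn}}]
\label{thm:stable}
Every orientation-preserving homeomorphism of \( \br^n \) is a finite product of homeomorphisms of \( \br^n \), each equal to the identity on some nonempty open set.
\qed
\end{Thm}

We use it through the next lemma, a two-term factorization of a kind that goes back to Brown--Gluck \cite{BG}.

\begin{Lem}
\label{lem:germ}
Every orientation-preserving homeomorphism \( f \) of \( \br^n \) agrees near \( 0 \) with a compactly supported homeomorphism \( u \) of \( \br^n \).
\end{Lem}

\begin{proof}
In \( \Homeo(\br^n) \), let \( K \) be the subgroup of compactly supported elements, and let \( V \) be the subgroup of elements that are the identity near \( 0 \).
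As \( K \) is normal, \( KV \) is a subgroup.
If \( w \) is the identity on a nonempty open set, choose \( c \in K \) taking \( 0 \) into that set; then \( c^{-1}wc \in V \), and so \( w \in KV \).
By Theorem~\ref{thm:stable}, \( f = uv \) with \( u \in K \) and \( v \in V \).
\end{proof}

Our conjugacies come from the standard device for spreading a local conjugacy over a basin of attraction, which is familiar from linearization theory (see \cite{Nelson}).

\begin{Lem}
\label{lem:basin}
Let \( \alpha \) and \( \beta \) be self-homeomorphisms of spaces \( X \) and \( Y \), respectively, and let \( U \) be an open subspace of both \( X \) and \( Y \).
Suppose that \( \alpha(U) \subset U \), that \( \alpha = \beta \) on \( U \), and that every forward orbit of \( \alpha \) and of \( \beta \) meets \( U \).
Then there is a homeomorphism \( h \colon X \to Y \) that is the identity on \( U \) and satisfies \( h\alpha = \beta h \).
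\end{Lem}

\begin{proof}
For \( k \geq 0 \), the open sets \( \alpha^{-k}(U) \) increase to \( X \), the open sets \( \beta^{-k}(U) \) increase to \( Y \), and
\[
h_k = \beta^{-k}\alpha^k \colon \alpha^{-k}(U) \to \beta^{-k}(U)
\]
is a homeomorphism.
Since \( \alpha = \beta \) on \( U \), the map \( h_{k+1} \) extends \( h_k \).
The union of the \( h_k \) is therefore a homeomorphism \( h \colon X \to Y \).
It extends the identity map \( h_0 \) of \( U \), and \( h_k \alpha = \beta h_{k+1} \) gives \( h\alpha = \beta h \).
\end{proof}

\begin{Def}
A homeomorphism \( a \) of \( \br^n \) is a \emph{contraction with center \( p \)} if \( |a(x) - p| \leq \frac12 |x-p| \) for all \( x \in \br^n \).
\end{Def}

No Lipschitz condition is imposed.
Note that such a map fixes \( p \) and satisfies \( |a^{-1}(x) - p| \geq 2|x-p| \) for all \( x \).

\begin{Prop}
\label{prop:conjugate}
Let \( a \) and \( b \) be contractions of \( \br^n \) with centers \( p \) and \( q \), respectively.
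\begin{enumerate}[(1)]
\item If \( a = b \) outside a compact set, then \( b = hah^{-1} \) for a compactly supported homeomorphism \( h \) with \( h(p) = q \).
\item If \( p = q \) and \( a = b \) near \( p \), then \( b = hah^{-1} \) for a homeomorphism \( h \) that is the identity near \( p \).
\end{enumerate}
\end{Prop}

\begin{proof}
For (2), apply Lemma~\ref{lem:basin} to \( a \) and \( b \), with \( U \) a small open ball about \( p \).

For (1), work in \( \bs^n = \br^n \cup \{\infty\} \).
Take \( R > |p-q| \) so large that \( a^{-1} = b^{-1} \) on \( U = \{ x : |x-p| > R \} \cup \{\infty\} \).
We have \( a^{-1}(U) \subset U \), and all forward orbits of \( a^{-1} \) in \( \bs^n \ssm \{p\} \) and of \( b^{-1} \) in \( \bs^n \ssm \{q\} \) converge to \( \infty \).
Lemma~\ref{lem:basin} gives a homeomorphism \( h \colon \bs^n \ssm \{p\} \to \bs^n \ssm \{q\} \) that is the identity on \( U \) and conjugates \( a^{-1} \) to \( b^{-1} \).
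Setting \( h(p) = q \) extends \( h \) to a homeomorphism of the one-point compactifications, and its restriction to \( \br^n \) is the required map.
\end{proof}

\section{Proofs}
\label{sec:proofs}

Both cases of Theorem~\ref{thm:main} are contained in the following statement.

\begin{Thm}
\label{thm:rn}
Every orientation-preserving homeomorphism \( f \) of \( \br^n \) is a commutator of two homeomorphisms that are isotopic to the identity.
If \( f(0) = 0 \), then the two homeomorphisms and the isotopies can be chosen to fix \( 0 \).
\end{Thm}

\begin{proof}
Let \( u \) be given by Lemma~\ref{lem:germ}, and let \( y = f(0) = u(0) \).
For \( r \geq 0 \), set
\[
m(r) = 2r + \max_{|x| \leq 2r} \bigl( |f(x) - y| + |u(x) - y| \bigr).
\]
The function \( m \) is continuous, \( m(0) = 0 \), and \( m(r) - 2r \) is nondecreasing.
Hence
\begin{equation}
\label{eq:rho}
\rho(r\theta) = y + m(r)\,\theta \qquad (r \geq 0,\ \theta \in \bs^{n-1})
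\end{equation}
defines a homeomorphism \( \rho \) of \( \br^n \).
Let \( g = \rho^{-1} \).

The map \( g \) takes the closed ball of radius \( m(r) \) about \( y \) onto the closed ball of radius \( r \) about \( 0 \).
For \( r = |x|/2 \), the first ball contains \( f(x) \) and \( u(x) \).
Thus \( gf \) and \( gu \) are contractions with center \( 0 \).

Next, we have \( m(r) \geq 2r \) and \( |m(r) - m(r')| \geq 2|r - r'| \), so the identity
\[
|r\theta - r'\theta'|^2 = (r-r')^2 + rr'\,|\theta - \theta'|^2
\]
shows that \( |\rho(x) - \rho(x')| \geq 2|x - x'| \) for all \( x, x' \in \br^n \).
In other words, \( g \) is \( \frac12 \)-Lipschitz.
By the Banach fixed point theorem it has a unique fixed point \( p \), and it is a contraction with center \( p \).

Now, \( g = gu \) outside a compact set, and \( gu = gf \) near \( 0 \).
Proposition~\ref{prop:conjugate} gives a compactly supported \( h_1 \) with \( h_1(p) = 0 \), and an \( h_2 \) equal to the identity near \( 0 \), such that
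\[
gu = h_1 g h_1^{-1} \qquad\text{and}\qquad gf = h_2 (gu) h_2^{-1}.
\]
With \( h = h_2h_1 \), we conclude that \( f = g^{-1}hgh^{-1} = [\rho, h] \).

Finally, for \( 0 < t \leq 1 \), consider the homeomorphisms
\[
r\theta \mapsto ty + \bigl( (1-t)r + t\,m(r) \bigr)\theta, \qquad
x \mapsto t\,h_1(x/t), \qquad
x \mapsto h_2(tx)/t.
\]
Extended by the identity at \( t = 0 \), they are isotopies from the identity to \( \rho \), \( h_1 \), and \( h_2 \); the last two are Alexander's trick \cite{Alexander}.
If \( f(0) = 0 \), then \( y = p = 0 \), and all three isotopies fix \( 0 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homeomorphisms of \( \br^n \) or \( \bs^n \times \br \) that preserve the orientation and each end form an open, hence closed, subgroup, so this subgroup contains \( G \).
For \( \br^n \), Theorem~\ref{thm:rn} now applies directly.
For the annulus, identify \( \bs^n \times \br \) with \( \br^{n+1} \ssm \{0\} \) by \( (\theta, t) \mapsto e^t\theta \).
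A homeomorphism preserving the orientation and each end extends to an orientation-preserving homeomorphism of \( \br^{n+1} \) fixing \( 0 \).
Apply Theorem~\ref{thm:rn} to the extension, and restrict the two homeomorphisms and their isotopies to \( \br^{n+1} \ssm \{0\} \).
\end{proof}

We close with the smooth case.
If \( \alpha \) and \( \beta \) in Lemma~\ref{lem:basin} are diffeomorphisms, then so is \( h \), being locally of the form \( \beta^{-k}\alpha^k \).
The same therefore holds in Proposition~\ref{prop:conjugate}(2).

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for \( M \times \br \)]
Call the \( \br \)-coordinate the \emph{height}, and let \( N_\pm \) be the group of diffeomorphisms that are the identity near height \( \pm\infty \).
Conjugating by longer and longer vertical translations gives a path from any element of \( N_\pm \) to the identity, so \( N_\pm \subset G \).

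The groups \( N_+ \) and \( N_- \) normalize each other, so \( N_+N_- \) is a group; we claim that it is open.
If \( w \) is \( C^1 \)-close to the identity on \( M \times [-2,2] \), then cutting off along short geodesics gives a compactly supported diffeomorphism \( c \) that equals \( w \) on \( M \times [-1,1] \).
The map \( c^{-1}w \) fixes this band pointwise, so it is the product of a diffeomorphism supported below the band and one supported above it.
Hence \( w \in N_+N_- \), proving the claim.
It follows that \( G = N_+N_- \), so any given \( f \in G \) agrees near height \( -\infty \) with some \( u \in N_+ \).

Let \( \varphi(t) \) be the greatest height attained by the images of \( M \times (-\infty, t] \) under the identity, \( u \), and \( f \).
Then \( \varphi \) is nondecreasing, and \( \varphi(t) \to \pm\infty \) as \( t \to \pm\infty \).
Choose an increasing diffeomorphism \( \mu \) of \( \br \) with \( \mu(k) = \varphi(k+2) + 2^k \) for \( k \in \bz \), so that \( \mu(t-1) \geq \varphi(t) \) for all \( t \).
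Define \( g \in G \) by \( g(x,t) = (x, \mu^{-1}(t)) \).
Each of \( g \), \( gu \), and \( gf \) lowers every height by at least one.
For large \( T \), apply Lemma~\ref{lem:basin} to \( g^{-1} \) and \( (gu)^{-1} \) with \( U = M \times (T, \infty) \), and to \( gu \) and \( gf \) with \( U = M \times (-\infty, -T) \).
This gives \( h \in N_-N_+ = G \) with \( gf = hgh^{-1} \), that is, \( f = [g^{-1}, h] \).
\end{proof}

For \( \br^n \), we use the disk theorem \cite{Palais}: any two orientation-preserving smooth embeddings of the closed \( n \)-ball in a connected oriented \( n \)-manifold without boundary differ by a compactly supported diffeomorphism of the manifold.

\begin{proof}[Proof of Theorem~\ref{thm:smooth} for \( \br^n \)]
Let \( f \in G \) be nontrivial.
We are free to conjugate \( f \), so we may assume that \( y = f(0) \neq 0 \).
The map \( x \mapsto y + f^{-1}(x) \) fixes \( y \) and preserves the orientation.
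By the disk theorem, it agrees near \( y \) with a diffeomorphism \( c \) supported in the ball of radius \( |y|/2 \) about \( y \).
Replacing \( f \) with \( cfc^{-1} \), we may assume that \( f(x) = y + x \) near \( 0 \).

Let \( \varphi(r) = \max_{|x| \leq 2r} |f(x) - y| \), and take \( L > |y| + 2 \) with \( \varphi(r) \leq Lr \) on \( [0,2] \).
Choose a smooth function \( m \geq \varphi \) on \( [0,\infty) \) with \( m' \geq 2 \) and with \( m(r) = Lr \) on \( [0,1] \).
Then \eqref{eq:rho} defines \( \rho \in G \).
Let \( g = \rho^{-1} \).
As in the proof of Theorem~\ref{thm:rn}, \( gf \) is a contraction with center \( 0 \), and \( g \) is \( \frac12 \)-Lipschitz.

On the open ball of radius \( L \) about \( y \), we have \( g(x) = (x-y)/L \).
This ball contains \( p = y/(1-L) \), which is therefore the fixed point of \( g \).
If \( \tau \) is the translation by \( p \), then \( \tau^{-1}g\tau \) and \( gf \) are contractions with center \( 0 \), and both equal \( x \mapsto x/L \) near \( 0 \).
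By Proposition~\ref{prop:conjugate}(2), \( gf = h\tau^{-1}g\tau h^{-1} \) for a diffeomorphism \( h \) that is the identity near \( 0 \).
The path \( x \mapsto h(tx)/t \) shows that \( h \in G \), and \( f = [\rho, h\tau^{-1}] \).
\end{proof}

\end{document}
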